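\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title{Groups in which every pair is Engel on one side}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Engel condition; Erd\H{o}s problem; Engel graph; small cancellation}
\subjclass[2020]{20F45, 20F06, 20F65}
\begin{abstract}
For every sufficiently large $n$ we construct a two-generator torsion-free group which is not Engel, although any two of its elements satisfy $[g,{}_n\,h]=1$ or $[h,{}_n\,g]=1$. Thus B.~H.~Neumann's solution of a problem of Erd\H{o}s does not extend from commutativity to the Engel condition.
\end{abstract}

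\maketitle
\section{Introduction}

We write $[g,{}_n\,h]$ for the left-normed commutator $[g,h,\dots,h]$ with $n$ entries $h$. An element $h$ of a group $G$ is \emph{left Engel} if for every $g\in G$ we have $[g,{}_n\,h]=1$ for some $n$, and \emph{left $n$-Engel} if the same $n$ works for all $g$. The group is \emph{Engel}, or \emph{$n$-Engel}, if all its elements have the corresponding property.

Answering a question of Erd\H{o}s, B.~H.~Neumann \cite{neu} proved that a group in which every infinite subset contains two distinct commuting elements is centre-by-finite, and hence finite-by-abelian. Beginning with Lennox and Wiegold \cite{lw}, several authors replaced commutativity by weaker conditions. Let ${\mathcal E}_n(\infty)$ be the class of groups in which every infinite subset contains distinct elements $g,h$ with $[g,{}_n\,h]=1$. Longobardi and Maj \cite{lm} showed that a finitely generated soluble group in this class is finite-by-nilpotent, even if $n$ is allowed to depend on the pair. Abdollahi \cite{ab1} obtained bounds depending only on $n$.

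Without solubility, the analogue of Neumann's theorem would say that groups in ${\mathcal E}_n(\infty)$ are finite-by-Engel. As far as we know, this has been undecided even in the extreme case where \emph{any} two elements satisfy $[g,{}_n\,h]=1$ or $[h,{}_n\,g]=1$. That case is also a basic question about the Engel graph of \cite{ab2}. Its vertices are the elements that are not left Engel, and two of them are adjacent if neither equation holds for any $n$. Can this graph have vertices but no edges? A look at the minimal non-nilpotent groups shows that in a finite group it cannot.

Our main result settles both questions.

\begin{theorem}\label{main} For every sufficiently large $n$ there is a torsion-free group $G=\langle x,y\rangle$ with the following properties.
\begin{enumerate}
\item The element $y$ is not left Engel.
\item Every element that is not conjugate to $y$ is left $n$-Engel.
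\item If $g$ and $h$ are both conjugate to $y$, then $[g,{}_n\,h]=1$.
\end{enumerate}
\end{theorem}

Any two elements of $G$ satisfy one of the two equations. Hence $G$ belongs to ${\mathcal E}_n(\infty)$ and its Engel graph has no edges. Being torsion-free and not Engel, $G$ is not finite-by-Engel. We do not compute an explicit value of $n$.

We will also see that $G$ has a subgroup of index $2$ which is $n$-Engel and not nilpotent. By contrast, $n$-Engel groups are locally nilpotent if $n\leq4$ \cite{hv} or if they are residually finite \cite{wil}. The idea of using small cancellation to construct wild $n$-Engel groups goes back to Rips and Juh\'asz; we use no results from their programme.

The proof follows the scheme that Delzant and Gromov \cite{dg} and Coulon \cite{co1,co2} developed for the Burnside problem. Instead of killing powers, we repeatedly make certain subgroups nilpotent of a fixed class, always sparing the Engel commutators of one pair. The only deep result that we quote is Theorem \ref{sc}. Condition (G5) below plays the role of Coulon's invariant $\nu$.

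\section{Actions on hyperbolic spaces}

Throughout, $\delta$ is the absolute constant of Theorem \ref{sc} and $X$ is a $\delta$-hyperbolic length space. A geodesic means a $(1,1)$-quasi-geodesic, and $O(1)$ denotes a quantity of absolutely bounded modulus. Thinness of polygons, projections to quasi-convex sets and stability of local quasi-geodesics are used without reference (see \cite[Section 2]{co1}). The \emph{overlap} of two quasi-convex sets is the diameter of the projection of one to the other. We fix an absolute constant $\sigma_0$ exceeding the errors in these standard estimates, and say that $g$ \emph{almost fixes} $p$ if $d(p,gp)\leq\sigma_0$.

Let $\ell(g)$ be the stable translation length of an isometry $g$. The set $\Min(g)=\{p:d(p,gp)\leq\ell(g)+100\delta\}$ is quasi-convex, and
$$d(p,gp)=\ell(g)+2d(p,\Min(g))+O(1).$$
A subgroup is \emph{elliptic} if it has bounded orbits. It then almost fixes a point. If $w$ is loxodromic, $E(w)$ denotes the stabilizer of its pair of fixed points at infinity.

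A \emph{pair} $(a,b)$ will always consist of two conjugate elements. We set
$$b_1=b,\qquad b_{j+1}=b_jab_j^{-1},\qquad u_j=b_j^{-1}a.$$
Then $u_{j+1}=a[u_j,a]a^{-1}$. So $u_{j+i}\in\gamma_{i+1}(\langle a,b_j\rangle)$, and if $b=a^g$, then $u_j$ is conjugate to $[g,{}_j\,a]$. Put
$$\|a,b\|=\inf_p\max\{d(p,ap),d(p,bp)\}=\ell(a)+d(\Min(a),\Min(b))+O(1).$$
We have $\|a,b_2\|\leq3\|a,b\|$, and $\|a,b_2\|\leq2\|a,b\|+O(1)$ if $a$ is elliptic. Call the pair \emph{separated} if $s=d(\Min(a),\Min(b))$ exceeds an absolute constant, chosen so large that
$$d(\Min(a),\Min(b_2))=2s+\ell(a)+O(1)\geq 3s/2.$$
Then all $(a,b_j)$ are separated, and no $u_j$ is trivial.

Let $S$ be a subgroup and $\Sigma$ a subset of a group. Define $S_1=S$ and
$$S_{i+1}=\langle[f,h]\ :\ f\in S_i,\ h\in\Sigma^{\pm1},\ f^h\in S\rangle.$$
This chain is descending. Hence, if $f\in S_i$ and $w$ is a word in $\Sigma^{\pm1}$ all of whose prefixes conjugate $f$ into $S$, then $f^w\in S_i$ and $[f,w]\in S_{i+1}$.

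Given $c\geq1$ and $A\geq1$, call an action of $G$ on $X$ \emph{good} if the following conditions hold.
\begin{itemize}
\item[(G1)] Every element is elliptic or loxodromic. Translation lengths of loxodromic elements $w$ are bounded away from $0$, and $\Min(w)$ lies within $A$ of the axis of $w$.
\item[(G2)] If $g^k=h^k$ with $k\neq0$, then $g=h$.
\item[(G3)] A finite set that almost fixes two points at distance at least $A$ generates a nilpotent subgroup.
\item[(G4)] If a finite set $U$ generates an elliptic subgroup and $g^k\in\langle U\rangle$ with $k\neq0$, then $d(p,gp)\leq\max_{u\in U}d(p,up)+A$ for all $p$.
\item[(G5)] Let $S$ be an elliptic subgroup, $\Sigma\subseteq G$ and $g\in S_{c+1}$. If for every $h\in\Sigma$ one of $g^h,g^{h^{-1}}$ lies in $S$, then $g=1$.
\end{itemize}

\begin{lemma}\label{basic} Assume {\rm(G1)} and {\rm(G3)--(G5)}.
\begin{enumerate}
\item $d(p,gp)\leq d(p,g^2p)+2A+O(1)$ for all $g$ and $p$.
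\item Every elliptic subgroup $S$ lies in $Z_c(N_G(S))$.
\item If $w$ is loxodromic, then $E(w)$ is nilpotent of class at most $c$. Its elliptic elements form a subgroup $F(w)$ that almost fixes each point of the axis, and $E(w)/F(w)$ is infinite cyclic.
\item A nilpotent subgroup generated by finitely many elliptic elements is elliptic.
\item There is an absolute constant $C_0$ such that a finite set $U$ moving $p$ and $q$ by at most $s$ generates a nilpotent subgroup whenever $d(p,q)\geq A+C_0c(s+1)$.
\end{enumerate}
\end{lemma}
\begin{proof} Part (1) follows from (G4) or (G1), according to the type of $g$. Part (2) is (G5) with $\Sigma=N_G(S)$.

By (1), $E(w)$ fixes both ends of the axis. Its commutators almost fix every point of the axis, so its derived group is locally nilpotent by (G3). Thus $E(w)$ is amenable, and the signed translation length, a homogeneous quasi-morphism, is a homomorphism. Its kernel is $F(w)$ and its image is discrete. The bound on the class follows from (2). This proves (3).

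A nilpotent group containing a loxodromic element $w$ lies in $E(w)$, and so it is not generated by elliptic elements. A finitely generated nilpotent group is a product of finitely many cyclic subgroups. This gives (4).

In (5), words of length at most $c+5$ in $U^{\pm1}$ act on the middle part of $[p,q]$ as translations, up to $O(1)$. So the commutators $w$ of two elements of $U$, and their conjugates by words of length at most $c+1$, almost fix a segment of length $A$. They generate a nilpotent group $S$. If some $w$ is loxodromic, then $w^h\in E(w)$ for $h\in U$, whence $U\subseteq E(w)$. Otherwise $S$ is elliptic, and (G5) gives $[w,h_1,\dots,h_c]=1$ for all $h_i\in U$.
\end{proof}

The \emph{isolator} of a subgroup is the set of elements having a positive power in it. A subgroup equal to its isolator is \emph{isolated}. The next lemma belongs to the classical theory of groups with unique roots, due to Kontorovich and Plotkin.

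\begin{lemma}\label{isol} In a group satisfying {\rm(G2)}, the isolator of a nilpotent subgroup $B$ is a nilpotent subgroup.
\end{lemma}
\begin{proof} Centralizers are isolated, so the isolator lies in $C=C_G(Z(B))$. If $g^k\equiv h^k$ modulo $Z(C)$, then $g$ and $h$ commute and $gh^{-1}\in Z(C)$. Thus $C/Z(C)$ satisfies (G2). By induction on the class of $B$, the isolator generates a nilpotent group. In a nilpotent group isolators are subgroups.
\end{proof}

\section{Engel trees}\label{trees}

Fix a good action and put $m=3c+30$. In this section $\kappa$ denotes various quantities bounded in terms of $A$ and $c$, and $\approx$ means equality up to $\kappa$. An element \emph{$\kappa$-fixes} a set if it moves each of its points by at most $\kappa$. Let $D$ be large in terms of $A$ and $c$.

Let $(a,b_0)$ be a pair with $a$ elliptic, put $b_{j+1}=b_jab_j^{-1}$, and suppose that $L=\|a,b_m\|$ lies in $[D,3D]$. Then $(a,b_0)$ is separated. Let $e_0$ be a shortest segment from $\Min(a)$ to $\Min(b_0)$, with initial point $o$, and put
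$$e_{j+1}=e_j\cup b_je_j.$$
Up to $\kappa$, the path $e_j$ is a shortest segment from $\Min(a)$ to $\Min(b_j)$. Its length is $L_j\approx2^{j-m}L$, which is much larger than $\kappa$.

By (G4), nontrivial powers of $a$ move $o$ by at most $\kappa$, and move $e_j$ to a segment overlapping it by at most $\kappa$. The same holds for $b_j$ at the other end. So $\langle a,b_j\rangle e_j$ is a quasi-isometrically embedded tree. Let $F_j$ be the group of elements having bounded displacement on it. These elements fix all its ends and therefore $\kappa$-fix the tree. Thus $F_j$ is elliptic, normalized by $a$ and $b_j$, and isolated by (G4). Also $F_j\leq F_{j+1}$.

\begin{lemma}\label{edge} If $2c+2\leq j\leq m$ and $f$ $\kappa$-fixes $e_j$, then $f\in F_j$.
\end{lemma}
\begin{proof} Suppose that $f$ is loxodromic. By (G1), $e_j$ lies within $\kappa$ of its axis. Both $f$ and $f^{b_{j-1}}$ $\kappa$-fix $e_{j-1}$, so they generate a nilpotent group by Lemma \ref{basic}(5). Then $b_{j-1}\in E(f)$ and hence $b_{j-1}\in F(f)$. This is impossible, since $b_{j-1}$ moves $o$ by about $L_j$. So $f$ is elliptic.

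Let $S$ be generated by all elliptic elements that almost fix the ends of the middle third of $e_0$. By (G3), Lemma \ref{basic}(4) and (G4), the group $S$ is elliptic. It contains every elliptic element that $\kappa$-fixes $e_0$. Take $\Sigma=\{a,b_0\}$.

Suppose that $f\in S_i\setminus F_j$ $\kappa$-fixes $e_j$, where now $j\geq2$ is arbitrary. Write $b=b_{j-2}$ and $e=e_{j-2}$. Then $e_j=e\cup be\cup bae\cup bab^{-1}e$. So $f'=f^b$ $\kappa$-fixes $b^{-1}e\cup e\cup ae$, and both $[f',a]$ and $[f',b^{-1}]$ $\kappa$-fix $e$. Write $b$ as a reduced word in $a,b_0$. The prefixes of $b^{\pm1}$ carry $e_0$ to segments of $e\cup b^{\pm1}e$. Hence all the intermediate conjugates lie in $S$, and the two commutators belong to $S_{i+1}$.

If both commutators were in $F_{j-2}$, then all conjugates of $f'$ under $\langle a,b\rangle$ would lie in $f'F_{j-2}$. This would give $f'\in F_{j-2}$ and $f\in F_j$. So one of them lies in $S_{i+1}\setminus F_{j-2}$.

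If the lemma fails, $c$ such steps produce a nontrivial $g\in S_{c+1}$ that $\kappa$-fixes $e_2$. Then $g^{b_0}$ lies in $S_{c+1}$, and its conjugates by $a$ and $b_0^{-1}$ lie in $S$. This contradicts (G5).
\end{proof}

So the groups $F_j$ with $2c+2\leq j\leq m$ are all equal to one group $F$. Let $V$ be the isolator of $\langle a,F\rangle$. By Lemma \ref{isol} and (G4), it is an elliptic subgroup that $\kappa$-fixes $o$. As $F$ is isolated and normal in $\langle a,F\rangle$, it is normal in $V$, and $V/F$ is a subgroup of ${\mathbb Q}$. For $2c+3\leq j\leq m$ put
$$V_j=b_{j-1}Vb_{j-1}^{-1},\qquad H_j=\langle V,V_j\rangle,\qquad T_j=H_je_j.$$
If $v\in V\setminus F$, then $v^k=a^if$ with $i,k\neq0$ and $f\in F$. Applying (G4) to $\{v,f\}$, we see that a point of $e_j$ which is $\kappa$-fixed by $v$ is $\kappa$-fixed by $a$. So $e_j$ and $ve_j$ overlap by at most $\kappa$. Consequently $H_j=V*_FV_j$, and $T_j$ is an embedded copy of its Bass--Serre tree, with an error $\kappa$ at each vertex.

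We call $T=T_m$ the \emph{Engel tree} of $(a,b_m)$ and $H=H_m$ its group. The conjugates of $V$ and $V_m$ in $H$ are the \emph{vertex groups}. Let $N$ be the largest quotient of class $c$ of $H/F=V/F*V_m/F$. It is an ascending union of free nilpotent groups, so it is torsion-free.

\begin{lemma}\label{fill} Let $P=H/\gamma_{c+1}(H)$.
\begin{enumerate}
\item There is a homomorphism $\pi:H\to V$ which maps each vertex group onto $V$, acting on it as conjugation by an element of $G$.
\item The group $P$ embeds in $V\times N$. The vertex groups embed in $P$ as isolated subgroups.
\item If the image of $h\in H$ in $P$ lies in a vertex group, then $h$ is elliptic or $\ell(h)\geq cD/2$.
\end{enumerate}
\end{lemma}
\begin{proof} The element $t=b_{m-1}a^{-1}$ lies in $\gamma_c(N_G(F))$, so it centralizes $F$ by Lemma \ref{basic}(2). Also $V_m=tVt^{-1}$. Let $\pi$ be the identity on $V$ and conjugation by $t$ on $V_m$. This gives (1).

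The map $H\to V\times H/F$ is injective and $V$ has class at most $c$. So $P$ embeds in $V\times N$. The free factors embed in $N$ and are isolated there, by abelianization and uniqueness of roots. This gives (2).

For (3) we use a form of the Magnus embedding. Suppose that the image of $h$ in $H/F$ has cyclically reduced length $2k$, with $0<2k\leq c$. Let ${\mathcal R}$ be the quotient of ${\mathbb Q}\langle\xi,\eta\rangle$ by $\xi^2$, $\eta^2$ and all monomials of degree greater than $2k$. Sending the free factors into $1+{\mathbb Q}\xi$ and $1+{\mathbb Q}\eta$ defines a representation of $N$ in ${\mathcal R}$. The sum of the coefficients of $(\xi\eta)^k$ and $(\eta\xi)^k$ is invariant under conjugation. It vanishes on the free factors and not on $h$, a contradiction. Thus the cyclically reduced length of a loxodromic $h$ exceeds $c$.
\end{proof}

The next lemma says that Engel trees have small overlaps. The sequence $\varepsilon$ in its proof is the familiar paperfolding sequence.

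\begin{lemma}\label{rigid} Let $T$ and $T'$ be Engel trees, with primes marking the data of $T'$.
\begin{enumerate}
\item If their overlap is at least $20D$ and $L'\geq0.9L$, then $F'=F$, and there are $d\in\{0,1\}$ and $h\in H$ such that $L'\approx2^dL$, $H'_{m-d}=H$ and
$$ha'h^{-1}\in aF,\qquad hb'_{m-d}h^{-1}\in b_mF.$$
In particular, $H'\leq H$.
\item If $sT$ and $T$ overlap by at least $0.6L$, then $s\in H\cup Hb_{m-1}^{\pm1}H$. If they overlap by at least $20D$, then $s\in H$.
\end{enumerate}
\end{lemma}
\begin{proof} In (2) put $T'=sT$. Let $\gamma$ be a segment lying within $\kappa$ of both trees, of length $20D$ or $0.6L$ respectively, and identify it with an interval. The vertices of $T_j$ on $\gamma$ are the \emph{points of level $j$}. At such a point $z$ there is a \emph{turn}, an element of the vertex group taking the preceding edge of $T_j$ to the following one. It takes $z-t$ to within $\kappa$ of $z+t$ for $0\leq t\leq L_j$; we say that $z$ has \emph{radius} $L_j$. For $j<m$ the points of level $j$ form a \emph{ruler}: they have spacing $L_j$ and radius $L_j$, and every second one has radius $2L_j$.

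\emph{Two rulers with the same spacing $l$ on an interval of length $10l$ coincide up to $\kappa$.} Indeed, take a point $z$ of the first ruler, near the middle, such that $z+l$ has radius $2l$. Let $t$ be its distance from the second ruler. Two consecutive turns of the second ruler translate $[z-t,z+t]$ by $2l$. The inverse of the turn at $z+l$ brings this interval back, reversed. So some element interchanges $z-t$ and $z+t$ up to $\kappa$, and Lemma \ref{basic}(1) gives $t\leq\kappa$.

In case (1) we next compare $L$ and $L'$. Let $z$ be a point of level $m-4$ of $T'$ near the middle of $\gamma$. Its turn takes the ruler of level $m-10$ of $T$ on the left of $z$ to a ruler on the right. That ruler must again consist of the points of level $m-10$. So $z$ is within $\kappa$ of a point of level $m-11$ of $T$. Using two consecutive points $z$, we get $L'\approx kL/128$ for an integer $k$. Symmetrically, $L\approx k'L'/128$. Hence $kk'=2^{14}$ and $L'\approx2^dL$ with $d\in\{0,1\}$. Replace $T'$ by $T'_{m-d}$ and renumber its levels accordingly.

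In both cases, the points of level $j$ of the two trees now coincide for $m-9\leq j\leq m-5$. Lemma \ref{edge} shows that $F=F'$, and that the two turns at a common point agree modulo $F$. A vertex group is the isolator of the subgroup generated by $F$ and a turn. Therefore $H_j=H'_j$ for $j=m-8,m-7$, and their trees are the same.

Choose a homomorphism $\chi:H_{m-8}\to{\mathbb Q}$ whose kernel meets each vertex group in $F$. Number the points of level $m-7$ by consecutive integers, so that the vertices of $T$ correspond to $128{\mathbb Z}$ and those in $Ho$ to $256{\mathbb Z}$. For odd $k$ define $\varepsilon(2^ik)=\pm1$ by $\varepsilon(2^ik)\equiv k\pmod4$. The recursion for $e_j$ shows that $\chi$ takes the value $\chi(a)\varepsilon(z)$ on the turn at any $z\notin128{\mathbb Z}$. Using $T'$, we obtain for the same turn the value $\chi(a')\varepsilon(z-z_0)$, provided that $z-z_0\notin128{\mathbb Z}$. Here $z_0\in4{\mathbb Z}$, since the points of level $m-5$ coincide.

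Odd $z$ give $\chi(a')=\chi(a)$. Let $v$ be the $2$-adic valuation of $z_0$. If $v\leq7$ and $z$ has valuation $v-1$, then $\varepsilon(z-z_0)=-\varepsilon(z)$. Such $z$ occur every $2^v$ steps and cannot lie well inside $\gamma$. Hence $v\geq7$, and $v\geq8$ if $\gamma$ has length $20D$.

A path in $T_{m-7}$ is determined by one of its edges and the values of $\chi$ on its turns. So $T$ and $T'$ share a half-edge, with its orientation from the vertex to the midpoint. The half-edges of $T$ are the $H$-translates of $e_{m-1}$ and $b_{m-1}e_{m-1}$. Lemma \ref{edge} now gives the first assertion of (2).

If $v\geq8$, the trees share a whole oriented edge, so $he'_m\approx e_m$ for some $h\in H$. In case (2) this gives $hs\in F$. In case (1), $h$ conjugates $V'$ to $V$ and $V'_m$ to $V_m$. The remaining assertions follow because $\chi$ takes the same value on $a,b_m,a',b'_m$.
\end{proof}

Call an Engel tree \emph{maximal} if its group is maximal among the groups of Engel trees, and identify trees with the same group. By Lemma \ref{rigid}, every Engel tree lies in a maximal one, and distinct maximal trees overlap by less than $20D$.

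\begin{lemma}\label{triangle} If $g\in H$ is loxodromic and $s^2gs\in H$, then $s\in H$.
\end{lemma}
\begin{proof} Suppose that $s\notin H$. The natural homomorphism $\varphi:H_{m-1}\to V_{m-1}/F\leq{\mathbb Q}$ kills $H$ but not $b_{m-1}$. If $s\in Hb_{m-1}^{\pm1}H$, it gives $3\varphi(s)=0$, which is false. So $T$ and $sT$ overlap by less than $0.6L$.

The three ordered pairs $(s^{-1}T,T)$, $(T,sT)$, $(sT,s^{-1}T)$ are translates of one another, by $s$ and $sg$. Thus the three trees are at equal distances. It follows that the projections of any two of them to the third are within $\kappa$ of each other. Let $I$ and $J$ be the projections of $s^{-1}T$ and $sT$ to $T$. Then $I$ is close to $J$. Projecting to $sT$ and translating by $s^{-1}$, we see that $I$ is also close to the projection of $s^{-2}T=gsT$, which is $gJ$. Hence $g$ moves a point of $J$ by at most $1.2L+\kappa$. But $\ell(g)\geq2L-\kappa$.
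\end{proof}

\section{The quotient action}\label{quot}

Let $G$ act on a length space $Z$, and let ${\mathcal Y}$ be an invariant family of strongly quasi-convex subsets in the sense of \cite{co1}. Suppose that normal subgroups $M_Y$ of $\Stab(Y)$, possibly trivial, are chosen equivariantly for $Y\in{\mathcal Y}$. Let $M$ be the subgroup they generate.

The cone-off $\dot Z$ is obtained by attaching a hyperbolic cone of radius $\rho$ along each $Y$. The open cones are the pairwise disjoint open balls of radius $\rho$ around their apices. The \emph{depth} of a point is its distance from $Z$; in a cone it equals $\rho$ minus the distance to the apex. Put $\bar G=G/M$ and $\bar X=\dot Z/M$, and denote images by bars.

The following theorem is proved in \cite[Sections 3, 5 and 6]{co1}; see also \cite[Section 5.1]{co2} and \cite[Section 5]{dgo}. It combines hyperbolicity of the cone-off with the theorem on rotation families. Neither of these requires properness or cocompactness.

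\begin{theorem}\label{sc} There is $\delta>0$ such that for every sufficiently large $\rho$ there is $\Delta\in(0,1]$ with the following property. Suppose that $Z$ is $\Delta$-hyperbolic, that distinct members of ${\mathcal Y}$ overlap by at most $\Delta$, and that the nontrivial elements of each $M_Y$ have translation length at least $\pi\sinh\rho$. Then:
\begin{enumerate}
\item $\dot Z$ and $\bar X$ are $\delta$-hyperbolic length spaces.
\item The stabilizer in $\bar G$ of the image of the apex over $Y$ is $\Stab(Y)/M_Y$.
\item A nontrivial element of $M$ moves every point at distance at least $\rho/10$ from the apices by at least $\rho/5$.
\item On $Z$ we have $d_{\dot Z}\leq d_Z$, and $d_Z\leq\pi\sinh(d_{\dot Z}/2)$ whenever $d_{\dot Z}<2\rho$.
\end{enumerate}
\end{theorem}

We now fix all the constants. Choose absolute constants
$$\sigma_0\ll\Lambda\ll\sigma\ll r\ll R\ll\rho,$$
each large in terms of the preceding ones, with $r\geq\pi\sinh2\sigma$. Then take $c\geq400\pi\sinh\rho/\Delta$, then $A$ large in terms of $c$ and $\rho$, and then $D$ large in terms of $A$. Put $\lambda=\Delta/(100D)$.

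Let $G$ have a good action on $X$, and let $Z$ be $X$ with its metric multiplied by $\lambda$. Let ${\mathcal Y}$ consist of the axes of all loxodromic elements with $\ell\leq\sigma$ in $X$, together with some invariant set of maximal Engel trees. To be precise, we replace each of these by an open $O(1)$-neighbourhood of the union of the geodesics joining its ends. This makes it canonical and strongly quasi-convex. Put $M_Y=1$ for an axis and $M_Y=\gamma_{c+1}(H)$ for a tree.

Distinct axes in ${\mathcal Y}$ overlap by at most $\kappa$, by Lemma \ref{basic}(5). An axis overlaps a tree by less than $L$, by Lemma \ref{edge}. Together with Lemmas \ref{fill} and \ref{rigid}, this shows that Theorem \ref{sc} applies.

The stabilizers of the apices of $\bar X$ are the \emph{apex groups}. They have the form $E(w)$ or $H/\gamma_{c+1}(H)$, so they are torsion-free and nilpotent of class at most $c$. We regard $F(w)$ as the only vertex group of $E(w)$. Vertex groups are isolated in $G$ and in their apex groups. An element that moves a point by less than its depth fixes the corresponding apex.

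Let $p\in\dot Z$ have depth at most $2\rho/3$. The ball of radius $\rho/20$ around $p$ maps isometrically to $\bar X$. An element of $\bar G$ that moves $\bar p$ by at most $\rho/50$ has a unique preimage that moves $p$ by at most $\rho/50$. This is its \emph{local lift} at $p$. Relations of length at most $9$ pass to local lifts. Paths of depth at most $2\rho/3$ can be lifted, and a local lift stays constant along a lifted path as long as it is defined.

Elliptic subgroups of $G$ embed in $\bar G$. Their images will be called \emph{old}. An element is old if it generates an old subgroup.

\begin{lemma}\label{track} Let a finite set $U\subseteq G$ generate an elliptic subgroup $B$. Suppose that $q\in Z$ and that $\bar U$ moves $\bar q$ by at most $\rho/100$. Then the local lift of $\bar U$ at $q$ is $gUg^{-1}$, where $\bar g$ centralizes the image of the isolator of $B$.
\end{lemma}
\begin{proof} Let $p\in Z$ be almost fixed by $U$. The set $\bar U$ moves each point of $[\bar p,\bar q]$ by at most $\rho/50$. Lift this geodesic, starting from $p$. The local lift of $\bar U$ is constant until the depth reaches $\rho/2$.

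Consider a passage through a cone which reaches this depth. Lift its initial and final parts into the same cone, over $Y$, with ends $p_1,p_2\in Y$. The local lifts $U_1,U_2$ at $p_1,p_2$ lie in $\Stab(Y)$ and agree modulo $M_Y$. By induction $U_1$ has the required form, so it lies in a vertex group $W$. If $M_Y=1$, then $U_2=U_1$.

Let $Y$ be a tree. The elements of $U_2$ and their pairwise products move $p_2$ by less than $\pi\sinh\rho$ in $Z$. They are elliptic by Lemma \ref{fill}(3), so $U_2$ lies in a vertex group $W'$. If $U_1\subseteq F$, then $U_2=U_1$.

Otherwise the images of $W$ and $W'$ in $N$ intersect nontrivially. Abelianizing $N$, we find that $W'=wWw^{-1}$ for some $w\in H$ which centralizes a nontrivial element of the image of $W$ in $N$. By uniqueness of roots it centralizes the whole image. Multiplying $w$ by an element of $W$, we may assume that $\pi(w)=1$. Then $\bar w$ centralizes $\bar W$, and $U_2=wU_1w^{-1}$. Since $W$ is isolated, $U_2$ has the required form.

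After finitely many passages we reach a lift of $\bar q$. A conjugation by an element of $M$ finishes the proof.
\end{proof}

In particular, two finitely generated elliptic subgroups of $G$ with the same image are conjugate by an element whose image centralizes that image. Hence:
\begin{equation}\label{fusion}
\parbox{0.8\textwidth}{an isomorphism between finitely generated elliptic subgroups of $G$ that is induced by a conjugation in $\bar G$ is induced by a conjugation in $G$.}
\end{equation}

\begin{lemma}\label{old}
\begin{enumerate}
\item An elliptic subgroup of $\bar G$ is old or lies in an apex group.
\item A finite subset $\bar U$ of an apex group generates an old subgroup if and only if it lies in a vertex group. If it does not, every point almost fixed by $\bar U$ is within $\rho+\Lambda$ of the apex. In particular, $\bar U$ then fixes no other apex.
\item If $h\in G$ is elliptic and $\bar g^k=\bar h$ with $k\neq0$, then $\bar g$ is the image of a $k$th root of $h$.
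\item Apex groups are isolated in $\bar G$.
\end{enumerate}
\end{lemma}
\begin{proof} An elliptic subgroup almost fixes a point. If that point has depth greater than $\sigma_0$, the subgroup fixes an apex. Otherwise the local lifts at a nearby point of $Z$ form an elliptic subgroup. This proves (1).

If $\langle\bar U\rangle$ is old and fixes an apex, it moves a geodesic from the apex to a point of depth $0$ by $O(1)$. The local lift at the point where this geodesic leaves the cone lies in $\Stab(Y)$. It generates an elliptic subgroup by Lemma \ref{track}, and so it lies in a vertex group. The converse is clear.

Suppose next that $\bar U$ almost fixes a point farther than $\rho+\Lambda$ from the apex. Lift the part of the geodesic to this point that lies between distances $\rho/2$ and $\rho+\Lambda$ from the apex. We obtain a local lift $U\subseteq\Stab(Y)$ that moves the endpoint $q$ by at most $2\sigma_0$. Let $w\in U\cup U^2$ be loxodromic. Its axis lies in $Y$, so it stabilizes no other member of ${\mathcal Y}$. Thus $q$ has depth at most $4\sigma_0$. By Theorem \ref{sc}(4) and (G1), the distance from $q$ to the axis of $w$ is bounded in terms of $\sigma_0$. This contradicts the choice of $\Lambda$. So $U\cup U^2$ consists of elliptic elements, and $U$ lies in a vertex group. This proves (2).

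In (3), $\bar g$ is elliptic. It is old by (1) and (2), since vertex groups are isolated in apex groups. Let $g$ be an elliptic preimage. By Lemma \ref{track}, $h=wg^kw^{-1}$, where $\bar w$ centralizes $\bar g$. So $wgw^{-1}$ is the required root.

Finally, let $\bar g^k$ lie in an apex group. If $\bar g^k$ is not old, it fixes just one apex, which $\bar g$ must fix. If it is old, apply (3) and recall that vertex groups are isolated in $G$.
\end{proof}

\begin{lemma}\label{qi} Let $s\leq100R$, and let $\gamma$ be a geodesic in $Z$ that overlaps every $Y\in{\mathcal Y}$ by at most $s$. Then its image in $\bar X$ is a quasi-geodesic, with constants depending only on $s$.
\end{lemma}
\begin{proof} Map $\dot Z$ to $\gamma$ by projecting radially to $Z$ and then to $\gamma$. Two points at distance at most $1$ either lie in the same cone or both have depth at most $2$. So their images are at distance at most $s+O(1)$, by Theorem \ref{sc}(4). Hence $\gamma$ is a quasi-geodesic in $\dot Z$, with constants depending only on $s$. Its image in $\bar X$ is a $\rho/20$-local quasi-geodesic with the same constants. As $\rho$ is large, it is a global one.
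\end{proof}

\begin{proposition}\label{good} The action of $\bar G$ on $\bar X$ is good, with the same $c$ and $A$. Moreover, if $\bar g$ is old or loxodromic and $\bar g^2$ almost fixes a point of depth at most $\sigma_0$, then $\bar g$ moves that point by at most $\Lambda$.
\end{proposition}
\begin{proof} Put $s=\pi\sinh(4\sigma_0)$.

(G1). Only elements $\bar g$ that almost fix a point $\bar p$ need attention. If $\bar g$ fixes no apex, it has a local lift $g$ at a point of $Z$ near $p$. This lift moves that point by at most $s$ in $Z$. If $g$ is elliptic, so is $\bar g$. Otherwise $g$ is loxodromic and stabilizes no $Y$. Then $\ell(g)>\sigma$ in $X$, and the axis of $g$ overlaps each $Y$ by at most $s+3$ in $Z$. By Lemma \ref{qi}, $\bar g$ is loxodromic, $\ell(\bar g)$ is bounded below by a constant multiple of $\lambda\sigma$, and $\bar p$ lies within $\Lambda/3$ of its axis.

This also proves the last assertion of the proposition for loxodromic $\bar g$. For old $\bar g$ it follows from Lemma \ref{track}, Lemma \ref{old}(3) and (G4) for $G$.

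(G3). Let $\bar U$ almost fix two points at distance at least $A$. It moves the geodesic between them by at most $2\sigma_0$. If this geodesic reaches a depth greater than $2\sigma_0$, then $\bar U$ lies in an apex group. Otherwise lift the geodesic. The local lift $U$ moves by at most $s$ two points of $Z$ at distance at least $A-4\sigma_0$. Since $A$ is large in terms of $c$, Lemma \ref{basic}(5) shows that $\langle U\rangle$ is nilpotent.

(G4). Let $t=\max_{\bar u\in\bar U}d(\bar p,\bar u\bar p)$. Within $t/2+O(1)$ of $\bar p$ there is a point $\bar q$ almost fixed by $\bar U$. It suffices to show that $d(\bar q,\bar g\bar q)\leq3\rho$. If $\langle\bar U\rangle$ is not old, or if $\bar q$ has depth greater than $\sigma_0$, then $\bar U$ fixes an apex within $\rho+\Lambda$ of $\bar q$. So does $\bar g$, by Lemma \ref{old}(4). Otherwise the local lift $U$ at a point of $Z$ near $q$ generates an elliptic subgroup. By Lemma \ref{old}(3), $\bar g$ has a preimage with a power in $\langle U\rangle$. Apply (G4) for $G$.

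(G5). The condition involves only finitely many elements at a time. So we may assume that $S\leq\bar G$ is finitely generated and $\Sigma$ is finite. By Lemma \ref{old}(1), $S$ is nilpotent. Each $h\in\Sigma$ induces an isomorphism $\iota_h:S\cap S^{h^{-1}}\to S^h\cap S$ of finitely generated groups. If $S$ is old, then \eqref{fusion} realizes all the $\iota_h$ in $G$, and we use (G5) there.

Let $S$ lie in an apex group $P$. If $\Sigma\subseteq P$, then $S_{c+1}\leq\gamma_{c+1}(P)=1$. So assume that $\Sigma\not\subseteq P$. For $h\in\Sigma\setminus P$, the domain and the image of $\iota_h$ each fix two apices. Hence they lie in vertex groups, and \eqref{fusion} realizes $\iota_h$ in $G$. In particular, the element $g$ of (G5) lies in a vertex group.

Suppose that $P$ comes from a tree. By Lemma \ref{fill}(1), for each $h\in\Sigma$ there is $h'\in G$ with $\pi(f^h)=\pi(f)^{h'}$ for all $f$ in the domain of $\iota_h$. (If $h\in P$, take $h'=\pi(h)$.) Applying (G5) to $\pi(S)$ and the elements $h'$ gives $\pi(g)=1$. As $\pi$ is injective on vertex groups, $g=1$.

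Suppose that $P=E(w)$, and put $Q=F(w)$. Let $\Sigma'$ consist of $E(w)$ and of elements of $G$ realizing $\iota_h$ for $h\in\Sigma\setminus P$. Form the chain $Q_i$ with respect to $\Sigma'$. Since $[E(w),E(w)]=[Q,E(w)]$, induction gives $S_i\leq Q_i$ for $i\geq2$. Again $g=1$.

(G2). By Lemma \ref{old}(3), $\bar G$ is torsion-free and old elements have unique roots. The roots of any other elliptic element lie in its unique apex group. The roots of a loxodromic element $\bar w$ lie in $E(\bar w)$, which is nilpotent by Lemma \ref{basic}. Torsion-free nilpotent groups have unique roots.
\end{proof}

\section{Engel sequences in the quotient}

We keep the notation of Section \ref{quot}. In the first proposition all elements belong to $\bar G$, and we omit the bars.

\begin{proposition}\label{large} There is $K$, depending only on $c$ and $A$, such that for every pair $(a,b)$ in $\bar G$ with $\|a,b\|>\sigma$, either $u_K=1$ or $(a,b_K)$ is separated.
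\end{proposition}
\begin{proof} If $\ell=\ell(a)\leq\sigma/2$, the pair is already separated. So let $\ell>\sigma/2$. Let $\alpha$ and $\alpha_j$ be the oriented axes of $a$ and $b_j$, and let $\omega_j$ be their overlap. By Lemma \ref{basic}, either $b\in E(a)$ and $u_{c+1}=1$, or $\omega_1/\ell$ is bounded in terms of $A$ and $c$. Assume the latter.

We have $\alpha_{j+1}=b_j\alpha$. If $I$ is the projection of $\alpha$ to $\alpha_j$, then the projection of $\alpha_{j+1}$ is $b_jI$. For a suitable absolute constant $C_1$, there are three possibilities.
\begin{itemize}
\item[(i)] $\omega_j\leq\ell-C_1$. Then $(a,b_{j+1})$ is separated.
\item[(ii)] $\omega_j\geq\ell+C_1$. Then $\omega_{j+1}=\omega_j-\ell+O(1)$.
\item[(iii)] $|\omega_j-\ell|<C_1$. Then $I$ and $b_jI$ abut at a point $p$, up to $O(1)$.
\end{itemize}

In case (iii), any common segment of $\alpha$ and $\alpha_{j+1}$ starts at $p$ and is traversed by them in opposite directions. Put $s=b_ja^{-1}$ if $\alpha$ and $\alpha_j$ have the same direction on $I$, and $s=b_ja$ otherwise. Then $s$ almost fixes $p$ and $b_{j+1}=sas^{-1}$. Up to $O(1)$, it maps the segment of $\alpha$ of length $\omega_{j+1}$ on one side of $p$ onto the segment on the other side. When $s=b_ja$, the point $p$ is the rear end of $I$, and $s$ maps the front side to the rear side.

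Call $j$ \emph{critical} if (iii) holds and $\omega_{j+1}>\ell-C_1$. It is enough to prove two assertions.
\begin{itemize}
\item[(a)] If $j$ is critical, then $\omega_{j+1}<3\ell/2$.
\item[(b)] No three consecutive indices are critical.
\end{itemize}
Indeed, after boundedly many steps we reach (i) or (iii). By (a), an instance of (ii) that follows (iii) leads at once to (i). By (b), we then reach (i) in a few more steps.

We first examine an element $g$ that interchanges $q$ and $aq$ up to $O(1)$, for some $q\in\alpha$. Then $g^2$ almost fixes $J=[q,aq]$. Suppose that $g$ is old or loxodromic. By Proposition \ref{good}, the points of $J$ of depth at most $\sigma_0$ are within $\Lambda$ of its midpoint. So $q$ has depth greater than $\sigma_0$. Then $g^2$ fixes the corresponding apex, and so does $g$. Hence $q$ and $aq$ lie in the same cone, which is absurd because $a$ is loxodromic.

Thus $g$ and $g^2$ are elliptic and not old. They fix a unique apex $v$, and $J$ lies within $\rho+\Lambda$ of $v$. It follows that
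\begin{equation}\label{flip}
\parbox{0.8\textwidth}{the points of $J$ at distance at least $3\Lambda$ from its ends have depth at least $\Lambda$ in the cone at $v$, while its ends have depth at most $\sigma_0$.}
\end{equation}
For the second statement, an end of greater depth would lie in the cone at $v$. So would the other end, and $a$ would fix $v$.

Suppose that (a) fails. Inverting $s$ if necessary, we may assume that it maps $p+t$ to $p-t$ for $0\leq t\leq3\ell/2$, up to $O(1)$. Then $as$ interchanges $p$ and $p+\ell$, and $a^2s$ interchanges $p+\ell/2$ and $p+3\ell/2$. By \eqref{flip}, the depth of $p+\ell$ is both at most $\sigma_0$ and at least $\Lambda$. This proves (a).

Suppose that $j,j+1,j+2$ are critical. The axes $\alpha_{j+1}$ and $\alpha_{j+2}$ run opposite to $\alpha$. So $s=b_{j+1}a$ almost fixes a point $p\in\alpha$ and takes $ap$ close to $a^{-1}p$. Likewise $s'=b_{j+2}a=sas^{-1}a$ almost fixes $a^{-1}p$ and takes $p$ close to $a^{-2}p$. The element $g=as$ interchanges $p$ and $ap$, and $as'a^{-1}=g^2s^{-2}$. Therefore $s^2g^{-2}s$ almost fixes $[p,ap]$.

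Lift the first $3\Lambda$ units of $[p,ap]$. By \eqref{flip}, the lifted segment reaches depth $\Lambda$ in a cone, over $Y$ say. Let $\tilde s$ and $h$ be the local lifts of $s$ and $g^{-2}$ at its initial point. Then $h$ and $\tilde s^2h\tilde s$ lie in $\Stab(Y)$. The element $h$ is loxodromic, because $g^{-2}$ is not old. Also $\tilde s\notin\Stab(Y)$, because $a=gs^{-1}$ is loxodromic.

If $Y$ is a tree, this contradicts Lemma \ref{triangle}. If $Y$ is an axis, then $M_Y=1$ and $g^{-1}$ has a preimage whose square is $h$. Lemma \ref{basic}(1) for $G$ then gives $d(p,gp)\leq\Lambda$, whereas $d(p,gp)=\ell+O(1)$. This proves (b).
\end{proof}

\begin{lemma}\label{escape} Let $(a,b)$ be a pair in $G$ such that $\lambda\|a,b\|\leq3r$ and $(a,b_j)$ is separated. Let $l$ be the first index with $\lambda\|a,b_l\|\geq R$. One of the following holds.
\begin{enumerate}
\item The group $\langle a,b_l\rangle$ stabilizes some $Y\in{\mathcal Y}$.
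\item For all $i\geq l$, the axis of $u_i$ overlaps every $Y\in{\mathcal Y}$ by at most $100R$ in $Z$.
\end{enumerate}
In case {\rm(2)}, $(\bar a,\bar b_i)$ is separated for large $i$. In either case, $\bar u_{j+k}=1$ or $(\bar a,\bar b_{j+k})$ is separated, where $k$ depends only on the constants fixed in Section \ref{quot}.
\end{lemma}
\begin{proof} Separated pairs move apart exponentially, so $l\leq j+O(\log D)$. In $Z$, the shortest segment from $\Min(a)$ to $\Min(b_l)$ has length between $R/2$ and $4R$. Call its translates \emph{bridges}.

For $i\geq l$, the element $u_i$ is a cyclically alternating word in $a^{\pm1}$ and $b_l^{\pm1}$, of length $2^{i-l+1}$. Its axis consists of bridges joined by segments of length at most $3r+1$. Each bridge is carried to the next by a conjugate of $a^{\pm1}$ or $b_l^{\pm1}$. Two consecutive such elements generate a conjugate of $\langle a,b_l\rangle$.

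An overlap with $Y$ longer than $100R$ contains three consecutive bridges. The two corresponding elements take $Y$ to sets overlapping it by more than $\Delta$. So they stabilize $Y$, and (1) holds.

In case (1), $\bar u_{l+c}=1$. In case (2), Lemma \ref{qi} shows that $\ell(\bar u_i)$ is at least a fixed positive multiple of $2^{i-l}$. Hence $\|\bar a,\bar b_i\|>\sigma$ once $i-l$ exceeds an absolute constant. Proposition \ref{large} completes the proof, since in this case no $\bar u_i$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $K>c$ and $k$ be as in the previous section. Put $K'=K+k+1$ and $K''=K+2k+2$. Let $n$ be any integer that is sufficiently large in terms of $K''$, $c$ and $D$.

We construct a sequence of quotients $G$ of the free group on $x,y$. Each has abelianization ${\mathbb Z}^2$ and a good action. Put $y_0=x$ and $y_{i+1}=y_iyy_i^{-1}$. A pair is \emph{special} if it is conjugate to $(y,y_i)$ for some $i\geq1$. The following conditions will hold at every stage.
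\begin{itemize}
\item[(H1)] If $\|a,b\|>\sigma$, then $u_K=1$ or $(a,b_K)$ is separated.
\item[(H2)] If $a$ is loxodromic, then $u_{K'}=1$ or $(a,b_{K'})$ is separated.
\item[(H3)] For every pair $(a,b)$, either it is special, or $u_n=1$, or $(a,b_{K''})$ is separated.
\item[(H4)] The element $y$ is elliptic, $\|y,y_1\|\leq3\sigma$, and some $(y,y_i)$ is separated.
\item[(H5)] $C_G(y)\cap C_G(y_i)=1$ for all $i\geq1$.
\item[(H6)] If $b$ is conjugate to $y^{\pm1}$ and $byb^{-1}=y_{i+1}$ with $i\geq0$, then $b=y_i$.
\end{itemize}

We start with the free group acting on the Bass--Serre tree of $\langle x\rangle*\langle y\rangle$, with edges of length $\sigma$. Edge stabilizers are trivial and vertex stabilizers are cyclic, isolated and malnormal, so the action is good. The proof of Proposition \ref{large} gives (H1); here no index is critical, since no element reverses a segment. Conditions (H2)--(H5) follow at once. For (H6), note that $y_iy^t$ with $i\geq1$ is loxodromic unless $t=0$, and that $xy^t$ is not conjugate to $y^{\pm1}$.

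\begin{proposition}\label{step} Suppose that a good action of $G$ satisfies {\rm(H1)--(H6)}. The family ${\mathcal Y}$ can be chosen so that the action of $\bar G$ on $\bar X$ satisfies them too.
\end{proposition}
\begin{proof} Let $i$ be the first index with $\|y,y_i\|\geq D$. Then $i>m$, and $(y,y_i)$ defines an Engel tree. Let $T_*$ be a maximal Engel tree containing it. We include in ${\mathcal Y}$ all maximal Engel trees except the translates of $T_*$.

The group $F$ of $T_*$ is normalized by $y$ and $y_i$. If it were nontrivial, Lemma \ref{basic}(2) would give a nontrivial element centralizing both. So $F=1$ by (H5). Apply Lemma \ref{rigid}(1) to $T_*$ and the tree of $(y,y_i)$, and then to $T_*$ and any other Engel tree contained in it. We obtain:
\begin{equation}\label{special}
\parbox{0.8\textwidth}{if the Engel tree of $(a,b_j)$ lies in a translate of $T_*$, then $(a,b_j)$ or $(a,b_{j-1})$ is special.}
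\end{equation}

Condition (H1) for $\bar G$ is Proposition \ref{large}. For (H2) and (H3), consider a pair with $\|\bar a,\bar b\|\leq\sigma$. If it lies in an apex group, then $\bar u_{c+1}=1$. Otherwise it has local lifts $a,b$ at a point of $Z$, and these move that point by at most $r$ in $Z$.

Suppose that $a$ is loxodromic. We use $(a,b_2)$, which is a pair in $G$. If $\bar a$ is loxodromic, then $\ell(a)>\sigma$. So (H1) for $G$ and Lemma \ref{escape} give (H2). In general, (H2) for $G$ and Lemma \ref{escape} give (H3).

Suppose that $a$ is elliptic. By Lemma \ref{track}, $b$ is conjugate to $a$ in $G$. If $\|a,b\|>\sigma$, the pair is separated and Lemma \ref{escape} applies. Otherwise, by (H3) for $G$, we may assume that $(a,b_{K''})$ is separated. The first $j$ with $\|a,b_j\|\geq D$ satisfies $m<j\leq K''+O(\log D)$, and $(a,b_j)$ defines an Engel tree. If this tree lies in a member of ${\mathcal Y}$, then $\bar u_{j+c}=1$ and so $\bar u_n=1$. Otherwise \eqref{special} applies, and repeated use of (H6) shows that $(a,b)$ is special. This proves (H3).

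Now apply Lemma \ref{escape} to $(y,y_1)$. The group $\langle y,y_l\rangle$ is not nilpotent, so it stabilizes no axis. It stabilizes no tree in ${\mathcal Y}$, since such a tree would have infinite overlap with $T_*$. Hence case (2) of the lemma holds, and (H4) follows. In particular, $\langle\bar y,\bar y_i\rangle$ is not nilpotent for any $i\geq1$. In the rest of the proof, $C$ denotes constants depending only on $R$, and thus much smaller than $\rho$.

For (H5), let $\bar f$ centralize $\bar y$ and $\bar y_i$. We may increase $i$ so that $i\geq l$. Put $u=y_i^{-1}y$. Then $\bar u$ is loxodromic and $\bar f\in E(\bar u)$. If $\bar f$ were loxodromic, $\bar y$ and $\bar y_i$ would lie in the nilpotent group $E(\bar u)$. So $\bar f\in F(\bar u)$. By Lemma \ref{qi}, it moves the image of the axis of $u$ by at most $C$. Let $f$ be its local lift along that axis. The axis passes near both $\Min(y)$ and $\Min(y_i)$, so both commutation relations lift. Thus $f=1$.

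For (H6), let $\bar b$ be conjugate to $\bar y^{\pm1}$, with $\bar b\bar y\bar b^{-1}=\bar y_{i+1}$. Let $\gamma=[o,o']$ be a shortest segment in $Z$ from $\Min(y)$ to $\Min(y_{i+1})$. Either it has length at most $4R$, or it lies along the axis of $y_{i+1}^{-1}y$ with $i+1\geq l$. So $\bar\gamma$ is a quasi-geodesic with constants $C$. Let $[\bar p,\bar q]$ be a shortest segment from $\Min(\bar y)$ to $\Min(\bar b)$. Consider the closed polygon
$$[\bar o,\bar p]\cup[\bar p,\bar q]\cup[\bar q,\bar b\bar q]\cup\bar b[\bar q,\bar p]\cup[\bar b\bar p,\bar o']\cup\bar\gamma^{-1}.$$

If $(\bar y,\bar b^{\pm1})$ is separated, the whole polygon lies within $C$ of $\bar\gamma$. Otherwise $\bar p$, $\bar q$, $\bar b\bar p$ are $O(1)$ apart. By thinness, each point of the polygon is then within $C$ of $\bar\gamma$, or is moved by at most $C$ by both $\bar y$ and $\bar y_{i+1}$. These two elements fix no common apex. So in both cases the polygon has depth at most $C$.

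Being thin, the polygon can be filled by loops of length at most $C$ lying within $C$ of it. Hence it lifts to a closed polygon containing $\gamma$. Let $b$ be the local lift of $\bar b$ at the lifted vertex $q$. The local lift of $\bar y$ at $p$ is $y$, and the local lift of $\bar y_{i+1}$ at $bp$ is $y_{i+1}$. Therefore $byb^{-1}=y_{i+1}$. By Lemma \ref{track}, applied at a point of $Z$ near $q$, the element $b$ is conjugate to $y^{\pm1}$. So $b=y_i$ by (H6) for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Iterate Propositions \ref{good} and \ref{step}, and let $G$ be the direct limit of the resulting groups. It is torsion-free by (G2). All the relations that we imposed lie in derived groups, so $G/G'$ is free abelian on $x,y$. By (H4), the commutators $[x^{-1},{}_j\,y]$ are nontrivial at every stage, and hence in $G$. This proves (1).

Let $g,h$ be elements of the free group such that $[g,{}_n\,h]\neq1$ in $G$. Consider the pair $(a,b)=(h,h^g)$. Each step multiplies distances by at most $\lambda<1$. So $\|a,b_{K''}\|$ tends to $0$, and $(a,b_{K''})$ is not separated at late stages. By (H3), the pair $(h,h^g)$ is special at such a stage. In particular, $h$ is conjugate to $y$. This proves (2).

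After a conjugation we have $h=y$ and $g^{-1}yg=y_{i+1}$ for some $i\geq0$. Suppose that $g$ is conjugate to $y$ in $G$, and hence at a late stage. Then (H6) gives $g^{-1}=y_i$. This is impossible in the abelianization, where $g^{-1}$ equals $y^{-1}$ and $y_i$ equals $x$ or $y$. This proves (3).
\end{proof}

We end with the consequence mentioned in the introduction.

\begin{corollary} The group $G$ of Theorem \ref{main} belongs to ${\mathcal E}_n(\infty)$ and is not finite-by-Engel. It has a subgroup of index $2$ which is $n$-Engel and not nilpotent.
\end{corollary}
\begin{proof} Only the last statement remains to be proved. Let $G_0$ be the kernel of a homomorphism $G\to{\mathbb Z}/2$ that does not kill $y$. It contains no conjugate of $y$, so it is $n$-Engel. If $G_0$ were nilpotent, $G$ would be a finitely generated soluble group in ${\mathcal E}_n(\infty)$. By \cite{lm} it would be finite-by-nilpotent, and hence nilpotent, as it is torsion-free. This contradicts Theorem \ref{main}(1).
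\end{proof}

\end{document}
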